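\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{proposition}[theorem]{\bf Proposition}
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{corollary}[theorem]{\bf Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{\bf Remark}
\newtheorem{problem}[theorem]{\bf Problem}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\renewcommand{\P}{\mathbb P}
\newcommand{\mf}{\mathfrak}
\newcommand{\mc}{\mathcal}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Pic}{Pic}
\numberwithin{equation}{section}

\begin{document}

\title[Norm monoids of arbitrary orders]{On norm monoids of arbitrary orders in number fields \\ and monoids of weighted zero-sum sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2010]{20M13; 11B75, 11E12, 11R27}
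\keywords{norm monoids, weighted zero-sum sequences, transfer homomorphisms, sets of lengths, catenary degrees}

\begin{abstract}
We prove that a number field $K$ is Galois over $\Q$ if and only if the norm monoid of every order of $K$ has a transfer homomorphism to a monoid of weighted zero-sum sequences over a finite abelian group. The orders need not be Galois-invariant, and the norms need not be coprime to the conductor. For each single order in any number field, we determine whether such a transfer homomorphism exists which also detects the norms of elements among the norms of ideals. In general there is no transfer homomorphism to any finitely generated monoid. Nevertheless, we show that every norm monoid has the same system of sets of lengths as a finitely generated monoid, and we bound its catenary degree.
\end{abstract}

\maketitle

\section{Introduction} \label{1}

Factorizations in monoids of norms of algebraic integers were first studied by Coykendall \cite{Co96} (see \cite{Co-Ha24} for a survey and \cite{Co-Ke25} for recent work). Halter-Koch \cite{HK14} related norms to weighted Davenport constants. Boukheche, Merito, Ordaz, and Schmid \cite[Theorem 7.1]{BMOS22} found a transfer homomorphism from the norm monoid of the ring of integers of a Galois number field to a monoid of weighted zero-sum sequences. This link is one of the motivations for the work on the latter monoids in \cite{FGRZ23, Ge-Ka24, MOS25}.

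The most general transfer result that we know of is due to Geroldinger, Halter-Koch, and Zhong \cite[Theorem 3.2]{GHZ22}. It has three hypotheses: the field $K$ is Galois, the order $\mc O$ is invariant under $\Gamma = \Gal(K/\Q)$, and only norms coprime to a given integer in the conductor are considered. It provides a homomorphism $\Theta$ from the norms of ideals to the sequences over the class group, with two properties. First, $n$ is the norm of an element if and only if $\Theta(n)$ is a $\Gamma$-weighted zero-sum sequence. Second, the restriction of $\Theta$ to the norms of elements is a transfer homomorphism.

Here we drop all three hypotheses. After preparations in Sections \ref{2} and \ref{3}, we show in Section \ref{4} that the last two are superfluous, once general sets of weights over finite abelian groups are admitted, and that the first one is necessary. Indeed, if $K$ is Galois, then both properties can be achieved for every order and for all norms. If $K$ is not Galois, then the norm monoids of all sufficiently small orders have no transfer homomorphism to any finitely generated monoid (Theorem \ref{4.3}). The positive part is a case of Theorem \ref{4.2}, which characterizes the orders, in arbitrary number fields, for which both properties can be achieved. For instance, an order in a non-Galois cubic field qualifies if and only if its class group has exponent dividing $3$, and no order qualifies in a field of degree $d \ge 7$ with group $S_d$ or $A_d$ (Corollary \ref{4.6}).

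In Section \ref{5}, we show that the main arithmetic consequence of a transfer homomorphism holds without any hypothesis. For every order in every number field, the system of sets of lengths of the norm monoid is that of a finitely generated monoid (Theorem \ref{5.1}). In particular, the Structure Theorem for Sets of Lengths holds for all norm monoids. We also bound the $\omega$-invariant and the catenary degree (Theorem \ref{5.2}). Two questions that we leave open are stated in Problem \ref{5.4}.

\section{Background on monoids} \label{2}

Our notation follows \cite{Ge-HK06, GHZ22}. For $a,b \in \Z$, we set $[a,b] = \{x \in \Z \colon a \le x \le b\}$. For $m \in \N$, let $\P_m$ be the set of primes not dividing $m$, and let $\N_m$ be the monoid of positive integers coprime to $m$. We write $\Omega(n)$ for the number of prime factors of $n \in \N$, counted with multiplicity. If $A$ is a subset of an abelian group and $k \in \N_0$, then $kA = A + \ldots + A$ always means the $k$-fold {\it sumset}, with $0A = \{0\}$.

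\medskip
\noindent
{\bf Arithmetic of monoids.} Monoids are commutative and cancellative, and $\mc F(P)$ is the free abelian monoid with basis $P$. Let $H$ be an atomic monoid. We write $\mathsf L(a)$ for the set of lengths of $a \in H$ and set $\mc L(H) = \{\mathsf L(a) \colon a \in H\}$. Further, $\Delta(H)$ is the set of distances and $\mathsf c(H)$ is the catenary degree. The invariant $\omega(H)$ is the least $N \in \N_0 \cup \{\infty\}$ such that an atom which divides a product always divides a subproduct of at most $N$ factors. By \cite[Proposition 3.6]{Ge-Ka10}, we have $\mathsf c(H) \le \omega(H)$.

\medskip
\noindent
{\bf Transfer homomorphisms.} A homomorphism $\theta \colon H \to B$ of reduced monoids is a {\it transfer homomorphism} if it is surjective, $\theta^{-1}(1) = \{1\}$, and for every equation $\theta(a) = b_1b_2$ in $B$ there are $a_1,a_2 \in H$ with $a = a_1a_2$ and $\theta(a_i) = b_i$. Such a map preserves sets of lengths, and $u$ is an atom if and only if $\theta(u)$ is an atom \cite[Proposition 3.2.3]{Ge-HK06}. Nothing is lost by considering reduced targets only, since one can compose with $B \to B_{\rm red}$. We denote by $\mathsf c(H,\theta)$ the catenary degree in the fibres. The following result is \cite[Proposition 2.3]{GHZ22}.

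\begin{proposition} \label{2.1}
Let $\Theta \colon \mc F(P) \to \mc F(T)$ be induced by a surjective map $P \to T$, let $B \subset \mc F(T)$ be a submonoid, and let $H = \Theta^{-1}(B)$. Then the restriction $\theta \colon H \to B$ of $\Theta$ is a transfer homomorphism with $\mathsf c(H,\theta) \le 2$.
\end{proposition}

\noindent
{\bf Weighted zero-sum sequences.} For an abelian group $G$ and subsets $G_0 \subset G$ and $\Gamma \subset \End(G)$, let
\[
\mc B_\Gamma(G_0) = \Bigl\{ g_1 \cdot \ldots \cdot g_\ell \in \mc F(G_0) \colon \sum_{i=1}^\ell \gamma_i(g_i) = 0 \ \text{ for some } \gamma_1, \ldots, \gamma_\ell \in \Gamma \Bigr\}.
\]
If $G$ is finite, then this monoid is finitely generated (see \cite[Section 2]{GHZ22}), and $\mathsf D(G)$ denotes the Davenport constant of $G$. Minimal zero-sum sequences over $G$ have length at most $\mathsf D(G)$, and zero-sum free sequences have length at most $\mathsf D(G)-1$.

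The next proposition shows how large the class of monoids $\mc B_\Gamma(G_0)$ is.

\begin{proposition} \label{2.2}
Let $T$ be a finite nonempty set, and let $B \subset \mc F(T)$ be a finitely generated submonoid such that each $t \in T$ occurs in some element of $B$. Then $T$ can be identified with a subset $G_0$ of a finitely generated abelian group $G$ in such a way that $B = \mc B_\Gamma(G_0)$ for a finite set $\Gamma \subset \End(G)$. If $B$ contains a positive power of each $t \in T$, then $G$ can be chosen to be finite.
\end{proposition}

\begin{proof}
We write $\mc F(T) = \N_0^T$ additively. Let $u_1, \ldots, u_s$ be nonzero generators of $B$, with coordinates $u_{j,t}$ and supports $T_j$. In the general case, we set $E = 0$. Under the additional hypothesis, we choose $e \ge 2$ with $et \in B$ for all $t \in T$, and we let $E \in \N$ be a common multiple of all $eu_{j,t}$ with $t \in T_j$. We set
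\[
R = \Z/E\Z, \qquad G' = \bigoplus_{j=1}^s R^{T_j}/\langle u_j \rangle, \qquad G = G' \oplus R^T ,
\]
and we identify $T$ with the standard basis $G_0$ of $R^T$. For $t \in T_j$, let $a_{j,t} \in G'$ be the image of the basis vector of $R^{T_j}$ with index $t$. Let $\Gamma$ consist of all endomorphisms of $G$ which vanish on $G'$ and map each $t \in T$ into the nonempty set $\{a_{j,t} \colon j \in [1,s],\ t \in T_j\}$.

Then $S \in \N_0^T$ lies in $\mc B_\Gamma(G_0)$ if and only if $S = S_1 + \ldots + S_s$, where $S_j \in \N_0^{T_j}$ and $S_j \equiv c_ju_j \bmod E$ for some $c_j \in \Z$. Hence $B \subset \mc B_\Gamma(G_0)$, and it remains to show that each such $S_j$ lies in $B$. This is clear if $E=0$. Otherwise, let $r \in [0,e-1]$ with $r \equiv c_j \bmod e$. For $t \in T_j$, the $t$-coordinate of $S_j - ru_j$ is divisible by $eu_{j,t}$ and larger than $-eu_{j,t}$. So it is a non-negative multiple of $e$, and therefore $S_j \in B$.
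\end{proof}

\section{Orders in number fields and their norm monoids} \label{3}

For the rest of the paper, $K$ is a number field of degree $d$, $\mc O \subset \mc O_K$ is any order of $K$, and $m \in \N$ is arbitrary. In particular, $m=1$ is allowed. As in \cite{GHZ22}, a superscript $(+)$ means that we treat the ordinary and the totally positive situation at the same time. Thus $C = \Pic^{(+)}(\mc O)$ is the (narrow) class group, a finite group which we write additively, and
\[
H = N_m^{(+)}(\mc O) = \bigl\{ |\mathsf N_{K/\Q}(a)| \colon 0 \ne a \in \mc O^{(+)} \bigr\} \cap \N_m
\]
is the {\it norm monoid}. The norm $\mf N(\mf a) = |\mc O/\mf a|$ is multiplicative on invertible ideals, $\mf N(a\mc O) = |\mathsf N_{K/\Q}(a)|$, and every invertible ideal is a product of invertible ideals of prime power norm (see \cite[Chapter I, \S 12]{Ne99} for the ideal theory of orders). For $n \in \N_m$, we set
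\[
A(n) = \{ [\mf a] \colon \mf a \subset \mc O \text{ is an invertible ideal with } \mf N(\mf a) = n \} \subset C .
\]
Then $I = \{n \in \N_m \colon A(n) \ne \emptyset\}$ is the monoid of norms of invertible ideals in $\N_m$, and
\begin{equation} \label{basic}
H = \{n \in \N_m \colon 0 \in A(n)\}, \quad A(n) = \sum_{p \mid n} A\bigl(p^{\mathsf v_p(n)}\bigr), \quad A(n) + A(n') \subset A(nn') .
\end{equation}
Moreover, $p^d = \mathsf N_{K/\Q}(p) \in H$ for all $p \in \P_m$.

We call $p \in \P_m$ {\it regular} if it does not divide the discriminant of $\mc O$. In this case, the prime ideals of $\mc O$ above $p$ are invertible, they correspond to those of $\mc O_K$, and every ideal of $p$-power norm is a product of them. We denote by $f_p$ the {\it least} of their residue degrees.

The group $C$ is a quotient of the narrow ray class group of $K$ modulo the conductor of $\mc O$. Let $L$ be the normal closure over $\Q$ of the corresponding class field, and set $\mc G = \Gal(L/\Q)$ and $U = \Gal(L/K)$. The Artin map yields an epimorphism $\varphi \colon U \to C$. A regular prime $p$ is unramified in $L$. If $\sigma \in \mc G$ is a Frobenius element for $p$, then the prime ideals of $\mc O$ above $p$ correspond to the orbits of $\sigma$ on $\mc G/U$. If $\mf p$ corresponds to the orbit of $xU$ and this orbit has length $f$, then
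\begin{equation} \label{frob}
\mf N(\mf p) = p^f \quad \text{and} \quad [\mf p] = \varphi(x^{-1}\sigma^f x) .
\end{equation}
We partition $\P_m$ into finitely many {\it types}. Two regular primes have the same type if their Frobenius elements are conjugate in $\mc G$, and each of the remaining primes forms a type by itself. By Chebotarev's Density Theorem, each conjugacy class of $\mc G$ yields an infinite type.

\begin{lemma} \label{3.1}~
\begin{enumerate}
\item If $p \ne q$ have the same type, then they have the same residue degrees, and $A(p^k) = A(q^k)$ for all $k \in \N_0$. Hence interchanging $p$ and $q$ defines an automorphism of $H$.

\item For each regular prime $p$, there is an infinite type, called the opposite type, whose primes $\bar p$ have the same residue degrees as $p$ and satisfy $A(\bar p^{\,k}) = -A(p^k)$ for all $k \in \N_0$.

\item We have $y + \mathsf L(n) \in \mc L(H)$ for all $y \in \N_0$ and $n \in H$.

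\item There is $\kappa \in \N$ such that, for every $p \in \P_m$, the monoid $M_p = \{(k,g) \colon g \in A(p^k)\} \subset \N_0 \times C$ is generated by pairs with $k \in [1,\kappa]$. If all prime divisors of $(\mc O_K : \mc O)$ divide $m$, then $\kappa = d$ has this property.

\item Every atom $u$ of $H$ satisfies $\Omega(u) \le \kappa \mathsf D(C)$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. This follows from \eqref{frob} and \eqref{basic}.

2. Replace $\sigma$ by $\sigma^{-1}$ in \eqref{frob}.

3. If $p$ is regular with $\sigma = 1$, then $A(p^k) = \{0\}$ for all $k$. Hence $H$ is the direct product of $\mc F(\{p\})$ and $H \cap \N_p$, and $\mathsf L(p^yn) = y + \mathsf L(n)$.

4. If $p$ does not divide the index $(\mc O_K : \mc O)$, then $M_p$ is generated by the pairs coming from prime ideals, and these have $k \le d$. Let $p$ be one of the finitely many other primes. Then $M_p$ is generated by $(d,0)$ together with the pairs having least first component in their class modulo $\Z(d,0)$. These are finitely many, and $(0,0)$ is the only pair with $k=0$.

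5. By a {\it representation} of $n \in \N_m$ we mean a finite family of triples $(p_i,k_i,g_i)$, where $p_i \in \P_m$, $k_i \in [1,\kappa]$, and $g_i \in A(p_i^{k_i})$, such that $n = \prod_i p_i^{k_i}$ and $\sum_i g_i = 0$. By 4. and \eqref{basic}, $n$ has a representation if and only if $n \in H$. In a representation of an atom, the $g_i$ form a minimal zero-sum sequence, so there are at most $\mathsf D(C)$ triples.
\end{proof}

\section{Transfer homomorphisms} \label{4}

We begin with two obstructions, which apply to all transfer homomorphisms with finitely generated target.

\begin{proposition} \label{4.1}
Suppose that there is a transfer homomorphism $\theta \colon H \to B$ to a finitely generated monoid $B$, and let $p$ be a regular prime.
\begin{enumerate}
\item The degree of every prime ideal above $p$ is divisible by $f_p$.
\item If $k \in \N$ and $p^{kf_p} \in H$, then $0 \in kA(p^{f_p})$.
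\end{enumerate}
\end{proposition}

\begin{proof}
The reduced monoid $B$ has finitely many atoms, and $\theta(n)$ is a product of at most $\Omega(n)$ of them. Hence
\begin{equation} \label{finite}
\theta \text{ takes only finitely many values on any subset of $H$ on which $\Omega$ is bounded.}
\end{equation}
We set $a = f_p$.

\smallskip
1. Assume that the assertion fails, and let $b$ be the least residue degree above $p$ which is not divisible by $a$. Then $b > a$, and $b$ is not a sum of two or more residue degrees. We choose pairwise distinct primes $p_1, \bar p_1, p_2, \bar p_2, \ldots$, where the $p_i$ have the type of $p$ and the $\bar p_i$ have the opposite type. The elements $u_i = (p_i\bar p_i)^a$ and $v_i = (p_i \bar p_i)^b$ lie in $H$, and by \eqref{finite} we may suppose that $\theta(v_1) = \ldots = \theta(v_a)$. Then $\theta(v_1 \cdot \ldots \cdot v_a) = \theta(v_1^a) = \theta(u_1)^b$. Therefore
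\[
v_1 \cdot \ldots \cdot v_a = x_1 \cdot \ldots \cdot x_b, \quad \text{where } x_j \in H \text{ and } \theta(x_j) = \theta(u_1) \ne 1 \text{ for all } j \in [1,b].
\]
The left side is the product of the $2a$ prime powers $p_i^b$ and $\bar p_i^{\,b}$ with $i \in [1,a]$. The exponent of a prime in $x_j$ is a sum of residue degrees. By the choice of $b$, each $x_j$ is thus a nonempty product of some of these prime powers.

Since $2a < 2b$, one of the $x_j$ is a single prime power. This gives $0 \in A(p^b)$, so all $2a$ prime powers lie in $H$, and they are atoms of $H$. It follows that $\theta(u_1)$ is an atom. Hence every $x_j$ is an atom, and so every $x_j$ is a single prime power. Thus $b = 2a$, a contradiction.

\smallskip
2. We extend $\theta$ to the quotient groups and fix a prime $\bar p$ of the opposite type. By \eqref{finite}, there are distinct primes $p_1, p_2, \ldots$ of the type of $p$ such that $\theta(p_i^a \bar p^{\,a})$ does not depend on $i$. With $q_i = p_i^a$, this means that $\theta(q_i/q_1) = 1$ for all $i$.

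Let $e = \exp(C)$. The elements $q_1^e$, $q_1^k$, and $z = q_1 \cdot \ldots \cdot q_{ke}$ lie in $H$, and $\theta(z) = \theta(q_1^k)^e$. Hence $z$ has a divisor $x \in H$ with $\theta(x) = \theta(q_1^k)$. As $a$ is the least residue degree, $x$ is a product of some of the $q_i$, say of $l$ of them. Then $\theta(q_1^e)^l = \theta(x)^e = \theta(q_1^e)^k$. Since $\theta(q_1^e)$ is not a unit, we get $l = k$, and thus $0 \in A(x) = kA(p^a)$.
\end{proof}

Statement (a) of the next theorem consists of the two conclusions of \cite[Theorem 3.2]{GHZ22}, with a general monoid of weighted zero-sum sequences as target. Statement (b) is a finite condition, since there are only finitely many types and finitely many sets $A(n)$.

\begin{theorem} \label{4.2}
The following statements are equivalent.
\begin{enumerate}
\item[(a)] There are a finite abelian group $G$, subsets $G_0 \subset G$ and $\Gamma \subset \End(G)$, and a homomorphism $\Theta \colon I \to \mc F(G_0)$ such that $H = \Theta^{-1}\bigl(\mc B_\Gamma(G_0)\bigr)$ and the restriction $\theta \colon H \to \mc B_\Gamma(G_0)$ is a transfer homomorphism.

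\item[(b)] For every regular prime $p$ and every prime ideal $\mf p$ of $\mc O$ above $p$, the degree of $\mf p$ equals $kf_p$ for some $k \in \N$, and for all $n \in \N_m$
\[
0 \in A(n) + [\mf p] \quad \text{implies} \quad 0 \in A(n) + kA(p^{f_p}) .
\]
\end{enumerate}
If they hold, then $\theta$ can be chosen such that $\mathsf c(H,\theta) \le 2$.
\end{theorem}

\begin{proof}
(a) $\Longrightarrow$ (b) Let $f = f_p$ and $e = \exp(C)$. By Proposition \ref{4.1}.1, the degree of $\mf p$ has the form $kf$. As $q$ runs through the type of $p$, the element $\Theta(q^f)^e = \theta(q^{fe})$ takes only finitely many values by \eqref{finite}, and hence so does $\Theta(q^f)$.

Suppose that $0 \in A(n) + [\mf p]$. We choose distinct primes $p_1, \ldots, p_k$ of the type of $p$, not dividing $n$, with $\Theta(p_1^f) = \ldots = \Theta(p_k^f)$. Then $np_1^{kf} \in H$, and $n' = np_1^f \cdot \ldots \cdot p_k^f \in I$ has the same image under $\Theta$. Thus $n' \in H$, which means that $0 \in A(n') = A(n) + kA(p^f)$.

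\smallskip
(b) $\Longrightarrow$ (a) We first prove the following assertion.

\smallskip
{\bf A.} Let $p$ be regular, $f = f_p$, $l \in \N_0$, and $n \in \N_m$. Then $0 \in A(n) + A(p^{lf})$ if and only if $0 \in A(n) + lA(p^f)$.

\smallskip
{\it Proof of {\bf A.}} One implication follows from \eqref{basic}. We prove the other one, for all $n$, by induction on $l$. The case $l=0$ is trivial. Let $l \ge 1$ and $0 \in A(n) + [\mf a]$, where $\mf N(\mf a) = p^{lf}$. Let $\mf p$ be a prime factor of $\mf a$, of degree $kf$, and let $q_1, \ldots, q_k$ be distinct primes of the type of $p$ which do not divide $n$. Then $0 \in A\bigl(nq_1^{(l-k)f}\bigr) + [\mf p]$, and (b) yields
\[
0 \in A(n) + A\bigl(p^{(l-k)f}\bigr) + kA(p^f) = A\bigl(nq_1^f \cdot \ldots \cdot q_k^f\bigr) + A\bigl(p^{(l-k)f}\bigr).
\]
By the induction hypothesis, $0 \in A(n) + kA(p^f) + (l-k)A(p^f)$. \qed({\bf A})

\smallskip
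Let $P$ consist of the powers $p^{f_p}$ of the regular primes and of the non-regular primes in $\P_m$. By (b), we have $H \subset I \subset \mc F(P) \subset \N_m$. Let $T$ be the set of types, and let $\Theta \colon \mc F(P) \to \mc F(T)$ map each element of $P$ to the type of its prime divisor.

Let $n \in \mc F(P)$ and let $p$ be regular with $\mathsf v_p(n) = lf_p$. By {\bf A}, membership of $n$ in $H$ is not affected if we replace $p^{lf_p}$ by $(q_1 \cdot \ldots \cdot q_l)^{f_p}$, where $q_1, \ldots, q_l$ are distinct primes of the type of $p$ not dividing $n$. Two elements with the same image under $\Theta$ can be transformed into the same element by such replacements. Hence $H = \Theta^{-1}(B)$ for $B = \Theta(H)$.

By Lemma \ref{3.1}.5, the atoms of $H$ have only finitely many images, so $B$ is finitely generated. Since $p^d \in H$ for all $p \in \P_m$, it contains a positive power of each $t \in T$. Proposition \ref{2.2} gives $B = \mc B_\Gamma(G_0)$ with $G$ finite. By Proposition \ref{2.1}, $\theta \colon H \to B$ is a transfer homomorphism with $\mathsf c(H,\theta) \le 2$.
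\end{proof}

We come to the main result of this section. Its proof uses the following theorem of Chevalley \cite[Th\'eor\`eme 1]{Ch51}. If $F$ is a number field, $E \subset F^\times$ is a finitely generated subgroup, and $k, b \in \N$, then there is $s \in \N$, coprime to $b$, such that every $x \in E$ with $x \equiv 1 \bmod s$ is the $k$-th power of an element of $E$.

\begin{theorem} \label{4.3}
Let $K$ be a number field.
\begin{enumerate}
\item If $K/\Q$ is Galois, then statement {\rm (a)} of Theorem \ref{4.2} holds for every order $\mc O$ of $K$ and every $m \in \N$. In particular, $N_m^{(+)}(\mc O)$ has a transfer homomorphism $\theta$ to a monoid of weighted zero-sum sequences over a finite abelian group, with $\mathsf c\bigl(N_m^{(+)}(\mc O),\theta\bigr) \le 2$.

\item If $K/\Q$ is not Galois, then there is $s \in \N$ such that, for every order $\mc O \subset \Z + s\mc O_K$ and every $m \in \N$, the monoid $N_m^{(+)}(\mc O)$ has no transfer homomorphism to a finitely generated monoid.
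\end{enumerate}
\end{theorem}

\begin{proof}
1. Every prime ideal $\mf p$ above a regular prime $p$ has degree $f_p$. Thus $k=1$ and $[\mf p] \in A(p^{f_p})$, and statement (b) of Theorem \ref{4.2} holds.

\smallskip
2. Let $F \ne K$ be the normal closure of $K$. We choose a prime $p$, unramified in $F$, which has a nontrivial element of $\Gal(F/K)$ as a Frobenius element. Then $\mc O_K$ has a prime ideal of degree $1$ and a prime ideal of larger degree above $p$. Let $\mc S$ be the finite set of all principal ideals of $\mc O_K$ which are products of $d$ (not necessarily distinct) prime ideals of norm $p$.

\smallskip
{\bf A.} For every $\mf a \in \mc S$, there is $s_{\mf a} \in \N$, coprime to $p$, such that no generator of $\mf a$ lies in $\Z + s_{\mf a}\mc O_K$.

\smallskip
{\it Proof of {\bf A.}} Let $\mf a = \alpha\mc O_K$. Some but not all prime ideals of $\mc O_F$ above $p$ contain $\alpha$. Hence there is $\gamma \in \Gal(F/\Q)$ such that $\beta = \alpha/\gamma(\alpha) \notin \mc O_F^\times$. The group $E = \langle \mc O_F^\times, \beta\rangle$ is finitely generated, its elements are units at all prime ideals not above $p$, and $E/\mc O_F^\times$ is an infinite cyclic group generated by $\beta$. By Chevalley's theorem, there is $s_{\mf a}$, coprime to $p$, such that all $x \in E$ with $x \equiv 1 \bmod s_{\mf a}$ are squares in $E$.

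Assume that $\varepsilon\alpha \in \Z + s_{\mf a}\mc O_K$ for some $\varepsilon \in \mc O_K^\times$. Then $\varepsilon\alpha \equiv \gamma(\varepsilon\alpha) \bmod s_{\mf a}$, whence $\beta\varepsilon/\gamma(\varepsilon) \equiv 1 \bmod s_{\mf a}$. But this element generates $E/\mc O_F^\times$ and so is not a square in $E$, a contradiction. \qed({\bf A})

\smallskip
Let $s$ be the product of all $s_{\mf a}$, and let $\mc O' = \Z + s\mc O_K$. We write $A'(n) \subset \Pic(\mc O')$ for the sets attached to $\mc O'$ (with $m=1$). The prime $p$ is regular for $\mc O'$. If a product of $d$ ideals of $\mc O'$ of norm $p$ were principal, then its generator would generate an ideal of $\mc S$, contrary to {\bf A}. Thus $0 \notin dA'(p)$, and the same holds for the infinitely many primes having the type of $p$ with respect to $\mc O'$.

Given $\mc O \subset \mc O'$ and $m$, let $q$ be one of these primes which is regular for $\mc O$ and $m$. Extension of ideals induces a homomorphism $\Pic^{(+)}(\mc O) \to \Pic(\mc O')$ which maps $A(q)$ into $A'(q)$. Hence $0 \notin dA(q)$. Since $f_q = 1$ and $q^d \in N_m^{(+)}(\mc O)$, the assertion follows from Proposition \ref{4.1}.2.
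\end{proof}

\begin{remark} \label{4.4}
If $K$ is Galois and $\mc O$ is Galois-invariant, then the sets $A(p^{f_p})$, for regular $p$, are orbits of $\Gal(K/\Q)$ on $C$. This leads to the target $\mc B_{\Gal(K/\Q)}(C)$ of \cite[Theorem 3.2]{GHZ22}. That target cannot be kept for $m=1$. For example, $\Z[2i]$ has trivial class group, so $\mc B_{\Gal(K/\Q)}(C)$ is factorial. But the norm monoid of $\Z[2i]$ contains $4$ and $8$ and not $2$, whence $\mathsf L(64) = \{2,3\}$.
\end{remark}

For integers coprime to the conductor, the following corollary is contained in \cite[Theorem 3.5]{GHZ22}.

\begin{corollary} \label{4.5}
The monoid of all positive integers represented by the principal binary quadratic form of a given non-square discriminant has a transfer homomorphism to a monoid of weighted zero-sum sequences over a finite abelian group.
\end{corollary}

\begin{proof}
The principal form is the norm form of the quadratic order $\mc O$ of this discriminant. If $a \in \mc O$ has positive norm, then $a$ or $-a$ is totally positive. So the monoid in question is $N_1^+(\mc O)$, and Theorem \ref{4.3}.1 applies.
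\end{proof}

Next we apply the results to individual orders in non-Galois fields, including the maximal ones. That the degrees $2,3,4,6$ are special, and that residue degrees $2$ and $3$ in a quintic field destroy unique factorization of norms, was observed by Coykendall (\cite{Co96}; see \cite[Section 3]{Co-Ha24}).

\begin{corollary} \label{4.6}
Let $F$ be the normal closure of $K$, and consider $\Gal(F/\Q)$ as a subgroup of $S_d$.
\begin{enumerate}
\item Suppose that $d=5$ and $\Gal(F/\Q) = S_5$, or that $d \ge 7$ and $\Gal(F/\Q) \supset A_d$. Then $H$ has no transfer homomorphism to a finitely generated monoid.

\item Let $K$ be a non-Galois cubic field. Then $H$ has a transfer homomorphism to a finitely generated monoid if and only if $\exp(C)$ divides $3$.

\item Let $C$ be trivial. Then $H$ has a transfer homomorphism to a finitely generated monoid if and only if, for every element of $\Gal(F/\Q)$, the least cycle length divides all cycle lengths. This is always true for $d \in \{1,2,3,4,6\}$.
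\end{enumerate}
If the conditions in 2. or 3. are satisfied, then statement {\rm (a)} of Theorem \ref{4.2} holds.
\end{corollary}

\begin{proof}
1. The group contains an element of cycle type $(2,3)$ if $d=5$, of type $(2,2,d-4)$ if $d \ge 7$ is odd, of type $(3,5)$ if $d=8$, and of type $(2,2,3,d-7)$ if $d \ge 10$ is even. Now apply Proposition \ref{4.1}.1.

2. The regular primes with unequal residue degrees are those having a Frobenius element $\sigma \in U \setminus \Gal(L/F)$. For them, $p\mc O = \mf p\mf q$, where $\mf p$ has degree $1$ and $\mf q$ has degree $2$, and $A(p) = \{[\mf p]\} = \{\varphi(\sigma)\}$. If a transfer homomorphism exists, then $p^3 \in H$ and Proposition \ref{4.1}.2 give $3\varphi(\sigma) = 0$. Since $U$ is generated by the complement of its proper subgroup $\Gal(L/F)$, it follows that $\exp(C)$ divides $3$. Conversely, if $\exp(C)$ divides $3$, then $[\mf q] = -[\mf p] = 2[\mf p] \in 2A(p)$, and statement (b) of Theorem \ref{4.2} holds.

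3. The condition is necessary by Proposition \ref{4.1}.1. For trivial $C$, it is equivalent to statement (b) of Theorem \ref{4.2}. In every partition of $1,2,3,4$, or $6$, the least part divides all parts.
\end{proof}

\section{On the arithmetic of norm monoids} \label{5}

In this section, $K$, $\mc O$, and $m$ are arbitrary. By the above results, we cannot expect a transfer homomorphism to a finitely generated monoid. We use instead the symmetry of $H$ under permutations of primes of the same type.

Finiteness results for monoids with an action of an infinite symmetric group are known from the theory of toric ideals, and the bipartite graphs below are akin to the matching monoids of Draisma, Eggermont, Krone, and Leykin \cite{DEKL15}. The last step of the proof adjoins new atoms for prescribed factorizations, in the spirit of the realization theorem of Geroldinger and Zhong \cite{Ge-Zh20}.

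\begin{theorem} \label{5.1}
For every order $\mc O$ in a number field and every $m \in \N$, there is a reduced finitely generated monoid $B$ such that
\[
\mc L\bigl(N_m^{(+)}(\mc O)\bigr) = \mc L(B).
\]
One can take $B = \mc B_\Gamma(G_0)$, where $G$ is a finitely generated abelian group and $G_0 \subset G$ and $\Gamma \subset \End(G)$ are finite.
\end{theorem}

\begin{proof}
We set $\mathsf L(n) = \emptyset$ for $n \in \N_m \setminus H$. By Lemma \ref{3.1}.5, there is $\lambda \in \N$ with $\Omega(u) \le \lambda$ for all atoms $u$ of $H$. We set $E = \lambda \cdot \lambda!$ and $R = \lambda E$, and we prove three assertions.

\smallskip
{\bf A1.} If $p$ and $q$ have the same type and $\mathsf v_p(n) \ge \mathsf v_q(n) + 2E$, then $\mathsf L(n) \subset \mathsf L(nq^Ep^{-E})$.

\smallskip
{\it Proof of {\bf A1.}} Let $n = u_1 \cdot \ldots \cdot u_\ell$ with atoms $u_i$, and set $\delta_i = \mathsf v_p(u_i) - \mathsf v_q(u_i)$. The positive $\delta_i$ lie in $[1,\lambda]$, and their sum is at least $2E$. In any family of integers from $[1,\lambda]$ with sum at least $E$, the occurrences of some value add up to at least $\lambda!$, so there is a subfamily with sum exactly $\lambda!$. Removing such a subfamily $\lambda$ times, we find $J \subset [1,\ell]$ with $\sum_{i \in J} \delta_i = E$. We interchange $p$ and $q$ in all $u_i$ with $i \in J$. By Lemma \ref{3.1}.1, the result is a factorization of $nq^Ep^{-E}$ into $\ell$ atoms. \qed({\bf A1})

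\smallskip
Let $Q \subset \P_m$ consist of all non-regular primes and of $R$ primes from each infinite type. We call $n \in H$ {\it normalized} if $\mathsf v_p(n) < 2E$ for all $p \notin Q$.

\smallskip
{\bf A2.} Every set in $\mc L(H)$ is the set of lengths of a normalized element.

\smallskip
{\it Proof of {\bf A2.}} Let $n \in H$, and suppose that there are distinct primes $p, p_1, \ldots, p_R$ of the same type with $\mathsf v_{p_j}(n) \ge \mathsf v_p(n) \ge 2E$ for all $j \in [1,R]$. Let $q \nmid n$ be a prime of this type, and set $n' = nq^Ep^{-E}$. By {\bf A1}, we have $\mathsf L(n) \subset \mathsf L(n')$.

Conversely, consider a factorization of $n'$ of length $\ell$. At most $E$ of its atoms are divisible by $q$, and they involve fewer than $R$ other primes. So some $p_j$ divides none of them. Interchanging $q$ and $p_j$ in these atoms, we obtain $\ell \in \mathsf L(n'')$ for $n'' = np_j^Ep^{-E}$. Since $\mathsf v_{p_j}(n'') \ge \mathsf v_p(n'') + 2E$, {\bf A1} gives $\mathsf L(n'') \subset \mathsf L(n)$. Thus $\mathsf L(n') = \mathsf L(n)$.

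Passing from $n$ to $n'$ decreases the sum of those exponents which are at least $2E$. After finitely many steps, each type has at most $R$ primes with such an exponent. A permutation within the types moves these primes into $Q$. \qed({\bf A2})

\smallskip
The {\it profile} $\pi(n) \in \N_0^s$ of a normalized element $n$ lists the exponents $\mathsf v_p(n)$ for $p \in Q$ and, for each infinite type $t$ and each $k \in [1,2E-1]$, the number of primes $p \notin Q$ of type $t$ with $\mathsf v_p(n) = k$. By Lemma \ref{3.1}.1, $\mathsf L(n)$ depends only on $\pi(n)$.

\smallskip
{\bf A3.} The set $Z = \{(\pi(n),\ell) \colon n \text{ is normalized and } \ell \in \mathsf L(n)\}$ is a finitely generated submonoid of $\N_0^s \times \N_0$.

\smallskip
{\it Proof of {\bf A3.}} To a factorization $n = u_1 \cdot \ldots \cdot u_\ell$ of a normalized element we attach a bipartite graph. Its left vertices are the $i \in [1,\ell]$, and its right vertices are the primes $p \notin Q$ dividing $n$. If $p \mid u_i$, then $i$ and $p$ are joined by an edge, whose {\it colour} consists of the type of $p$ and the number $\mathsf v_p(u_i)$. The {\it label} of a vertex records its side and the multiset of colours of its edges. For a left vertex $i$, it also records $(\mathsf v_p(u_i))_{p \in Q}$. The set $\Lambda$ of all labels arising in this way is finite, and all degrees are at most $2E$.

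By a {\it diagram} we mean a finite bipartite multigraph with coloured edges, in which each vertex carries a label from $\Lambda$ that agrees with its side and with the colours of its edges. Its {\it count vector} in $\N_0^\Lambda$ gives the number of vertices with each label. A diagram is {\it simple} if it has no parallel edges.

Every simple diagram comes from a factorization. To see this, assign distinct primes outside $Q$, of the prescribed types, to the right vertices. Then each left vertex defines an integer which arises from an atom by a permutation within the types. So this integer is an atom, and the product of these atoms is normalized. Moreover, $(\pi(n),\ell)$ is a linear function of the count vector. Hence it suffices to show that the monoid $Y$ of count vectors of simple diagrams is finitely generated.

A vector in $\N_0^\Lambda$ is the count vector of some diagram if and only if each colour is listed equally often on both sides. By Gordan's Lemma, these vectors form a finitely generated monoid $W \supset Y$, with nonzero generators $w_1, \ldots, w_h$, say.

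Let $N = 8E^2+1$, and call a colour {\it frequent} in a diagram if at least $N$ edges have it. We use the standard switching operation for graphs. Suppose that an edge $\{i,p\}$ of a frequent colour is parallel to another edge. At most $8E^2$ edges have an end adjacent to $i$ or to $p$. So there is an edge $\{i',p'\}$ of the same colour such that $i'$ is not adjacent to $p$ and $p'$ is not adjacent to $i$. We replace $\{i,p\}$ and $\{i',p'\}$ by edges $\{i,p'\}$ and $\{i',p\}$ of this colour. This keeps all labels, destroys a pair of parallel edges, and creates none. Repeating this step, we obtain:

\smallskip
\noindent
$(*)$ If every pair of parallel edges of a diagram contains an edge of a frequent colour, then the count vector of the diagram lies in $Y$.

\smallskip
In particular, $Nw_j \in Y$ for all $j$, since all colours occurring in a diagram with this count vector are frequent. Now let $z = \sum_j \mu_jw_j \in Y$, where $\mu_j \in \N_0$, and suppose that $\mu_j \ge 2N$ for some $j$. From a simple diagram with count vector $z$ we delete a set of vertices with count vector $Nw_j$, together with their edges. Since $z - Nw_j \in W$, the remaining graph can be completed to a diagram by adding edges. The colours of the new edges are listed in $w_j$, and they are frequent because $z - Nw_j \ge Nw_j$. Thus $z - Nw_j \in Y$ by $(*)$. It follows that $Y$ is generated by $Nw_1, \ldots, Nw_h$ and by its finitely many elements $\sum_j \mu_jw_j$ with all $\mu_j < 2N$. \qed({\bf A3})

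\smallskip
Let $(c_1,\ell_1), \ldots, (c_r,\ell_r)$ be nonzero generators of $Z$. Then $c_i \ne 0$ and $\ell_i \ge 1$ for all $i$. Let $V_i = \Q^{\ell_i}/\Q(1, \ldots, 1)$, and let $e_{i,1}, \ldots, e_{i,\ell_i} \in V_i$ be the images of the standard basis vectors. We define $B$ to be the additive submonoid of $\Q^s \oplus V_1 \oplus \ldots \oplus V_r$ generated by the elements
\[
b_{i,j} = \ell_i^{-1}c_i + e_{i,j}, \qquad i \in [1,r], \ j \in [1,\ell_i].
\]
The components in $\Q^s$ show that $B$ is reduced. Note that $\sum_j b_{i,j} = c_i$.

Let $b = \sum_{i,j} x_{i,j}b_{i,j}$ with $x_{i,j} \in \N_0$, and set $\mu_i = \min_j x_{i,j}$ and $y_{i,j} = x_{i,j} - \mu_i$. The component of $b$ in $V_i$ determines $y_{i,1}, \ldots, y_{i,\ell_i}$. Hence $b$ determines
\[
y = \sum_{i,j} y_{i,j} \quad \text{and} \quad c = b - \sum_{i,j} y_{i,j}b_{i,j} = \sum_i \mu_ic_i .
\]
Thus the ways of writing $b$ as a sum of the generators correspond to the solutions $\mu \in \N_0^r$ of $\sum_i \mu_ic_i = c$, and the number of summands is $y + \sum_i \mu_i\ell_i$. These numbers form the set
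\begin{equation} \label{lengths}
y + \{\ell \colon (c,\ell) \in Z\} = y + \mathsf L(n), \quad \text{where $n$ is normalized with } \pi(n) = c .
\end{equation}
For $b = b_{i,j}$, this set equals $\{1\}$. Indeed, if $\ell_i \ge 2$, then $y=1$ and $n=1$. If $\ell_i=1$, then $y=0$ and $n$ is an atom. So the $b_{i,j}$ are the atoms of $B$, and \eqref{lengths} is the set of lengths of $b$. Lemma \ref{3.1}.3 now gives $\mc L(B) \subset \mc L(H)$. Taking $b = \pi(n)$ and using {\bf A2}, we obtain the reverse inclusion.

Finally, $B$ is a reduced affine monoid, so it embeds into some $\mc F(T)$ with $T$ finite \cite[Proposition 2.17]{Br-Gu09}. After discarding the elements of $T$ which do not occur in $B$, Proposition \ref{2.2} yields the last statement.
\end{proof}

Catenary degrees are not determined by sets of lengths, so they need a separate argument. Its first step is the well-known argument behind Lambert's bound \cite{La87} for minimal solutions of a linear Diophantine equation.

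\begin{theorem} \label{5.2}
Let $\kappa$ be as in Lemma \ref{3.1}.4. Then
\[
\mathsf c(H) \le \omega(H) \le \kappa\bigl(2\mathsf D(C)-1\bigr) .
\]
In particular, if $\mc O = \mc O_K$, then $\mathsf c(H) \le [K:\Q]\bigl(2\mathsf D(C)-1\bigr)$.
\end{theorem}

\begin{proof}
Consider two finite families of integers from $[1,\kappa]$ with equal sums. We claim that they can be partitioned into pairs of subfamilies with equal sums, each pair having at most $\kappa$ members from the first family. Suppose that the first family has more than $\kappa$ members. Starting from $0$, we add an unused member of the first family if the current value is at most $0$, and otherwise we subtract an unused member of the second family. Before each addition, the value lies in $[1-\kappa,0]$. So two of the first $\kappa+1$ additions start from the same value. The steps from the earlier of these additions up to, but excluding, the later one form a pair as required. The claim follows by induction.

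Now let $u$ be an atom with $a_1 \cdot \ldots \cdot a_k = uv$, where $a_1, \ldots, a_k, v \in H$. We fix representations of these elements, as in the proof of Lemma \ref{3.1}.5. We call the triples of $a_1, \ldots, a_k$ {\it left triples} and those of $u$ and $v$ {\it right triples}. Applying the claim to each prime, we partition all triples into blocks. Each block has at most $\kappa$ left triples, and its left and its right triples multiply to the same prime power.

The {\it defect} of a block is the sum of the classes of its right triples minus the sum of the classes of its left triples. The defects add up to $0 \in C$. At most $\mathsf D(C)$ blocks contain a triple of $u$. Among the other blocks, we discard nonempty collections with total defect $0$ as long as this is possible. At most $2\mathsf D(C)-1$ blocks remain in total. Their defects add up to $0$, and they contain all triples of $u$.

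Let $J$ be the set of all $i$ such that $a_i$ has a triple in a remaining block, and let $a = \prod_{i \in J}a_i$. Then $|J| \le \kappa(2\mathsf D(C)-1)$. In the representation of $a$ formed by the triples of these $a_i$, we replace the left triples of each remaining block by its right triples. This gives a representation of $a$ which contains that of $u$. Removing the latter, we get a representation of $a/u$. Hence $u$ divides $a$ in $H$.
\end{proof}

\begin{corollary} \label{5.3}
For every order $\mc O$ in a number field and every $m \in \N$, the monoid $H = N_m^{(+)}(\mc O)$ has finite catenary degree, a finite set of distances, and accepted (hence rational) elasticity. Moreover, it satisfies the Structure Theorem for Sets of Lengths: there are a finite set $\Delta \subset \N$ and $M \in \N$ such that every set in $\mc L(H)$ is an almost arithmetic multiprogression with difference in $\Delta$ and bound $M$.
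\end{corollary}

\begin{proof}
The catenary degree is finite by Theorem \ref{5.2}. The other properties depend only on $\mc L(H)$, and finitely generated monoids have them by \cite[Theorems 3.1.4 and 4.4.11]{Ge-HK06}. So they follow from Theorem \ref{5.1}.
\end{proof}

\begin{problem} \label{5.4}~
\begin{enumerate}
\item Fix $\mc O$ and $m$, and suppose that $H$ has some transfer homomorphism to a finitely generated monoid. Do the statements of Theorem \ref{4.2} follow? The answer is affirmative if $K$ is Galois and in the cases of Corollary \ref{4.6}.

\item Can the group $G$ in Theorem \ref{5.1} always be chosen to be finite?
\end{enumerate}
\end{problem}

\end{document}
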